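\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\E}{{\mathrm e}}
\newcommand{\iC}{{\mathrm i}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Invariant special Lagrangian extensions]
{A Short Proof of Bryant's Theorem\\
on $\SO(n)$-invariant\\ Special Lagrangian Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a connected, embedded real-analytic curve in the fixed
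line of the action of~$\SO(n)$ on~$\bbC\oplus\bbC^n$, noncompact
if~$n>2$. Bryant proved that $A$ is the fixed locus of exactly $n$
germs of nonsingular invariant special Lagrangian submanifolds.
His proof constructs a formal solution of a singular \textsc{pde} and
obtains its convergence from a theorem of G\'erard and Tahara.

Here both steps are replaced by one elementary application of the
contraction mapping principle. The estimate that it requires is read
off by differentiating a monomial. The same argument gives an
explicit domain of convergence that does not depend on~$n$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec: intro}

\subsection{Special Lagrangian geometry}

Following Harvey and Lawson~\cite{HL}, a submanifold of~$\bbC^{n+1}$
of real dimension~$n{+}1$ is called \emph{special Lagrangian} when the
forms
\begin{equation}
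\omega=\frac{\iC}{2}\sum_{k=0}^n\d z_k\wedge\d\bar z_k,
\qquad
\Upsilon=\Im(\d z_0\wedge\cdots\wedge\d z_n)
\end{equation}
restrict to zero on it. In this article, curves and submanifolds are
smooth, embedded and without boundary. They need not be closed subsets.

\subsection{Symmetry reduction}

Imposing invariance under a subgroup of~$\SU(n{+}1)$ lowers the number
of independent variables, and many examples have been found in this
way; see, for instance, \cite{HL,Joyce,CU}. The price is that the
reduced equations can become singular where the orbits collapse.

Let $n\ge2$, and let $\SO(n)$ act on $\bbC^{n+1}=\bbC\oplus\bbC^n$
by $g\cdot(w,z)=(w,gz)$. The word \emph{invariant} will always refer
to this action. If $L$ is an invariant special Lagrangian submanifold,
then $A=L\cap\bbC$ is its \emph{fixed locus}, and $L$ is an
\emph{extension} of~$A$.

Prompted by a question of Joyce about the case~$n=2$,
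Bryant~\cite{Bryant} determined which curves have extensions, and how
many. A nonempty fixed locus is a real-analytic curve, and it can have
a compact component only when~$n=2$. Every connected curve that meets
these conditions has an extension, and its extensions have exactly $n$
different germs along it.

\subsection{Results}

The purpose of this article is to give a simpler proof of these
statements, which appear below as Proposition~\ref{prop: fixed} and
Theorems~\ref{thm: unique} and~\ref{thm: exist}.

The difficulty lies in a Cauchy problem for a function~$\phi(t,\sigma)$
with data on the line~$\sigma=0$, where the equation is singular.
In~\cite{Bryant}, which contains the only earlier proof known to the
author, uniqueness comes from a recursion for the coefficients of the
powers of~$\sigma$. For existence, the equation is put into a normal
form, and convergence is quoted from the general theory of G\'erard
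and Tahara \cite[Theorem~8.0.3]{GT}.

The recursion, the normal form and the quoted theorem can all be
dispensed with. Take
$v=\phi_{\sigma\sigma}+(n{-}1)\phi_\sigma/\sigma$ as the unknown, expand it
in the monomials $\binom{j+k}{k}t^j(2\sigma)^k$, and measure it by the
sum of the absolute values of the coefficients. After a dilation, the
equation then says that $v$ is a fixed point of a contraction. This
argument, given in~\S\ref{sec: local}, yields existence and
uniqueness together. The patching of the local solutions, which is
only indicated in~\cite{Bryant}, is carried out
in~\S\ref{sec: conclusions}.

The tools used are the contraction principle, the analytic inverse
function theorem, tubular neighborhoods, and the theorem of turning
tangents. As in~\cite{Bryant}, one also needs the classical fact that
\emph{every smooth special Lagrangian submanifold of $\bbC^{n+1}$ is
real-analytic} (\cite{Morrey}, \cite[Theorem~III.2.7]{HL}). It serves
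only to show that a given smooth extension is analytic, and the
construction of extensions does not depend on it.

\subsection{Acknowledgements}

The theorems are Bryant's. So is the geometric framework
of~\S\ref{sec: invariant}: the invariant planes, the symmetries, the
reduced equation and the rotation number argument. It is reproved here
to keep the article self-contained. Bryant attributes the
case~$n=2$ of Proposition~\ref{prop: fixed} to Joyce.

The analytic method also has a long history. Comparing a series with
the powers of a linear form such as~$t+2\sigma$ is the classical device
of Cauchy and Goursat, refined by G{\aa}rding~\cite{Garding}, and no
novelty is claimed for norms with binomial weights.
Wagschal~\cite{Wagschal} solved nonlinear Cauchy and Goursat problems
by fixed point arguments in Banach algebras defined by majorants.
Pong\'erard~\cite{Pongerard}, whose work is the closest in method,
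treated general nonlinear Fuchsian equations in this manner. See also
Chaperon's Banach space proof of the Cauchy--Kowalewski
theorem~\cite{Chaperon}. No result of these papers is used. What is
added here is the observation that, for Bryant's equation, a suitable
unknown and basis reduce the analysis to the
identity~\eqref{eq: key}.

\section{Invariant special Lagrangians}\label{sec: invariant}

\subsection{Invariant planes}

At a point of its fixed locus, an invariant submanifold has an
invariant tangent space. The possibilities are as follows.

\begin{lemma}\label{lem: planes}
The invariant special Lagrangian linear subspaces of~$\bbC^{n+1}$ are
the planes
\begin{equation}
P_\psi=\E^{-\iC n\psi}\,\bbR\oplus\E^{\iC\psi}\,\bbR^n,
\qquad\psi\in\bbR.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be invariant and Lagrangian. Averaging over~$\SO(n)$ is the
projection onto~$\bbC$, so $P=\ell\oplus V$ with $\ell\subset\bbC$ and
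$V\subset\bbC^n$. Both summands are isotropic, so their dimensions
are $1$ and~$n$. Take $0\ne x+\iC y\in V$. For every real
skew-symmetric matrix~$X$,
\[
0=\omega\bigl(x+\iC y,\,X(x+\iC y)\bigr)=2\,x\cdot Xy.
\]
Hence $x$ and $y$ are linearly dependent, that is,
$x+\iC y\in\E^{\iC\psi}\bbR^n$ for some~$\psi$. The orbit of this
vector spans~$\E^{\iC\psi}\bbR^n$, which therefore equals~$V$. Finally,
$\Upsilon$ vanishes on $\ell\oplus\E^{\iC\psi}\bbR^n$ exactly when
$\ell=\E^{-\iC n\psi}\bbR$.
\end{proof}

The plane $P_\psi$ determines $\psi$ modulo~$\pi$, whereas the line
$P_\psi\cap\bbC$ determines it only modulo~$\pi/n$.

\subsection{Symmetries}

Put $\lambda=\E^{\iC\pi/n}$. The mapping
$\lambda{\star}(w,z)=(w,\lambda z)$ commutes with~$\SO(n)$,
preserves~$\omega$ and changes the sign of~$\Upsilon$. It therefore
sends extensions of a curve to extensions of the same curve. Note that
$\lambda{\star}P_\psi=P_{\psi+\pi/n}$.

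The motion
\begin{equation}\label{eq: motion}
(w,z)\longmapsto\bigl(a+\E^{-\iC n\psi}w,\ \E^{\iC\psi}z\bigr)
\end{equation}
commutes with $\SO(n)$ and with~$\lambda$, and it preserves $\omega$
and~$\Upsilon$. It takes the origin to~$a\in\bbC$ and $P_0$
to~$P_\psi$. Thus local questions can be studied at the origin, with
tangent plane $P_0=\bbR^{n+1}$.

\subsection{Reduction to an equation}

By a \emph{potential} will be meant a convergent real power
series~$\phi(t,\sigma)$ that is even in~$\sigma$ and has no terms of
degree less than~$3$. For such a~$\phi$, the function
$F(t,x)=\phi(t,|x|)$ is analytic on a small ball about the origin
of~$\bbR\oplus\bbR^n$. The graph of its gradient,
\begin{equation}\label{eq: graph}
L_\phi=\Bigl\{\Bigl(t+\iC\,\phi_t(t,|x|),\
\bigl(1+\iC\,(\phi_\sigma/\sigma)(t,|x|)\bigr)\,x\Bigr)\Bigr\},
\end{equation}
is an invariant analytic Lagrangian submanifold, tangent to~$P_0$ at
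the origin. Its fixed locus is the curve
$t\mapsto t+\iC\,\phi_t(t,0)$.

\begin{lemma}\label{lem: reduce}
The submanifold $L_\phi$ is special Lagrangian if and only if
\begin{equation}\label{eq: pde}
\Im\Bigl[\bigl(1+\iC\,\phi_\sigma/\sigma\bigr)^{n-1}
\bigl((1+\iC\,\phi_{tt})(1+\iC\,\phi_{\sigma\sigma})
+\phi_{t\sigma}^2\bigr)\Bigr]=0.
\end{equation}
Every invariant special Lagrangian $L$ with $0\in L$ and $T_0L=P_0$
coincides near the origin with some~$L_\phi$.
\end{lemma}

\begin{proof}
The form $\Upsilon$ vanishes on the graph of~$\nabla F$ exactly when
$\Im\det(I+\iC\,\nabla^2F)=0$. By invariance, it is enough to test this
at $x=(\sigma,0,\ldots,0)$. There the Hessian is
\[
\nabla^2F=
\begin{pmatrix}\phi_{tt}&\phi_{t\sigma}\\
\phi_{t\sigma}&\phi_{\sigma\sigma}\end{pmatrix}
\oplus\frac{\phi_\sigma}{\sigma}\,I_{n-1},
\]
which gives~\eqref{eq: pde}.

A submanifold $L$ as in the statement is analytic and Lagrangian, so
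near the origin it is the graph of~$\nabla F$ for a unique analytic
germ~$F$ with no terms of degree less than~$3$. By this uniqueness, $F$
is invariant. Since $\SO(n)$ is transitive on spheres,
$\phi(t,\sigma)=F(t,\sigma,0,\ldots,0)$ is even in~$\sigma$ and
$F(t,x)=\phi(t,|x|)$.
\end{proof}

\subsection{The fixed locus}

A \emph{plane field} along a curve $A\subset\bbC$ will mean a
continuous choice, for $a\in A$, of a plane $P(a)$ of the form~$P_\psi$
that contains~$T_aA$.

\begin{lemma}\label{lem: fields}
A nonempty connected real-analytic curve $A\subset\bbC$ has a plane
field~$P$ if and only if $A$ is noncompact or $n=2$. In that case $P$
is analytic, and the plane fields along~$A$ are the
$\lambda^j{\star}P$ with $0\le j<n$. No two of these agree at any
point.
\end{lemma}

\begin{proof}
Parametrize $A$ by arc length, periodically if $A$ is compact, and write
the velocity as~$\E^{\iC\theta}$ with $\theta$ analytic. Over the
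parameter interval there are just $n$ continuous choices of plane,
namely $P_{(j\pi-\theta)/n}$ for $0\le j<n$, and they are everywhere
distinct. This settles the noncompact case. In the compact case,
$\theta$ changes by~$\pm2\pi$ in one circuit, by the theorem of turning
tangents. Each choice therefore descends to~$A$ exactly when
$2\pi/n\in\pi\bbZ$, that is, when $n=2$.
\end{proof}

\begin{proposition}\label{prop: fixed}
The fixed locus of an invariant special Lagrangian submanifold
of~$\bbC^{n+1}$ is either empty or a real-analytic curve. When $n>2$,
all of its components are noncompact.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem: planes} and~\ref{lem: reduce}, the fixed locus is
locally of the form $t\mapsto t+\iC\,\phi_t(t,0)$, up to a
motion~\eqref{eq: motion}. The tangent spaces of the submanifold form a
plane field along each component, so Lemma~\ref{lem: fields} gives the
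second assertion.
\end{proof}

\section{Local existence and uniqueness}\label{sec: local}

\subsection{An algebra of power series}

For $j,k\ge0$, set
\begin{equation}
e_{j,k}=\binom{j+k}{k}\,t^j\,(2\sigma)^k,
\end{equation}
and set $e_{j,k}=0$ for $j<0$. Let $\cA$ be the Banach space of real
power series $u=\sum c_{j,k}\,e_{j,k}$ for which
$\|u\|=\sum|c_{j,k}|$ is finite. It has three elementary properties.

\begin{enumerate}
\item[(a)] $\|u\tilde u\|\le\|u\|\,\|\tilde u\|$. Indeed,
$e_{j,k}\,e_{l,m}=c\,e_{j+l,k+m}$ with $0<c\le1$, because
$\binom{j+k}{k}\binom{l+m}{m}\le\binom{j+k+l+m}{k+m}$.

\smallskip
\item[(b)] Each $u\in\cA$ converges absolutely for $|t|+2|\sigma|<1$,
because $|e_{j,k}|\le(|t|+2|\sigma|)^{j+k}$.

\smallskip
\item[(c)] If $u$ is any convergent series with $u(0,0)=0$, then
$\|u(\eps t,\eps\sigma)\|\to0$ as $\eps\to0$, because
$\|t^j\sigma^k\|\le1$.
\end{enumerate}

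The norm of an element of~$\cA^4$ will be the largest of the norms of
its entries.

\subsection{The linear estimate}

Write
$H\phi=(\phi_{tt},\,\phi_{t\sigma},\,\phi_{\sigma\sigma},\,
\phi_\sigma/\sigma)$. Separating the linear terms of~\eqref{eq: pde}
puts it in the form
\begin{equation}\label{eq: split}
\phi_{\sigma\sigma}+(n{-}1)\,\phi_\sigma/\sigma=-\phi_{tt}-N(H\phi).
\end{equation}
Here $N$ is a real polynomial in four variables that is even in the
second variable and has no terms of degree less than~$3$.

The operator on the left sends $t^j\sigma^{k+2}$ to
$(k{+}2)(k{+}n)\,t^j\sigma^k$. Its restriction to the series divisible
by~$\sigma^2$ therefore has an inverse~$K$, given term by term by
\begin{equation}
K(t^j\sigma^k)=\frac{t^j\sigma^{k+2}}{(k+2)(k+n)}\,.
\end{equation}
Evidently $Kv$ converges absolutely wherever $v$ does. Differentiating,
and using $j\binom{j+k}{k}=(k{+}1)\binom{j+k}{k+1}$, one finds
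\begin{equation}\label{eq: key}
HKe_{j,k}=\frac{k+1}{k+n}
\left(\frac{e_{j-2,k+2}}{4},\ \frac{e_{j-1,k+1}}{2},\
e_{j,k},\ \frac{e_{j,k}}{k+1}\right).
\end{equation}
Consequently, for all $v\in\cA$,
\begin{equation}\label{eq: estimate}
\|(Kv)_{tt}\|\le\tfrac14\,\|v\|
\qquad\text{and}\qquad
\|HKv\|\le\|v\|.
\end{equation}
The singular term of~\eqref{eq: split} does no harm: its only effect
on~\eqref{eq: key} is to enlarge a denominator from $k+1$ to~$k+n$.

\subsection{The contraction}

\begin{proposition}\label{prop: pde}
For each convergent real series $f(t)$ with no terms of degree less
than~$3$, exactly one potential $\phi$ satisfies both~\eqref{eq: pde}
and $\phi(t,0)=f(t)$.
\end{proposition}

\begin{proof}
The potentials with $\phi(t,0)=f(t)$ are the series $\phi=f+Kv$, where
$v$ is convergent, even in~$\sigma$ and zero at the origin. The
series~$v$ is the left side of~\eqref{eq: split}, so the equation to be
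solved is $v=\Gamma(v)$, where
\begin{equation}
\Gamma(v)=-f''-(Kv)_{tt}-N\bigl(H(f+Kv)\bigr).
\end{equation}

By~(a), a monomial of degree~$m$ has Lipschitz constant at
most~$mr^{m-1}$ on the closed ball of radius~$r$ about $0$ in~$\cA^4$.
Fix $r>0$ so small that $N$ has Lipschitz constant at most~$\frac14$
on this ball. Let $\cB\subset\cA$ be the closed set of those~$v$ that
are even in~$\sigma$, vanish at the origin and satisfy $\|v\|\le r$.

Suppose first that $\|f''\|\le r/2$. For $v\in\cB$,
\eqref{eq: estimate} shows that the first entry of $H(f+Kv)$ has norm
at most $r/2+r/4$ and that the others have norm at most~$r$. Hence, for
$v,\tilde v\in\cB$,
\begin{equation}
\|\Gamma(v)\|\le\frac r2+\frac r4+\frac r4=r,
\qquad
\|\Gamma(v)-\Gamma(\tilde v)\|
\le\Bigl(\frac14+\frac14\Bigr)\|v-\tilde v\|.
\end{equation}
The series $\Gamma(v)$ vanishes at the origin because $H(f+Kv)$ does.
It is even in~$\sigma$ because $N$ is even in its second variable.
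Thus $\Gamma$ is a contraction of~$\cB$ and has exactly one fixed point
there. By~(b), this fixed point is a convergent series.

Now let $f$ be arbitrary. The dilation
$\phi\mapsto\eps^{-2}\phi(\eps t,\eps\sigma)$, for $\eps>0$, permutes
the potentials that solve~\eqref{eq: pde}. It replaces $f''$ by
$f''(\eps t)$ and $v$ by $v(\eps t,\eps\sigma)$. By~(c), taking $\eps$
small makes $\|f''\|\le r/2$, which proves existence. Given two
solutions, a possibly smaller~$\eps$ also brings both of the
corresponding series~$v$ into~$\cB$, which proves uniqueness.
\end{proof}

\begin{remark}[A domain independent of~$n$]
If $f''=\sum_{j\ge1}c_jt^j$ and $\sum|c_j|\le\frac1{16}$, then $\phi$
converges for $|t|+2|\sigma|<1$, whatever the value of~$n$. To see this,
multiply the last entry of~$H$ by~$n$ and divide the last variable
of~$N$ by~$n$. By~\eqref{eq: key}, the estimates~\eqref{eq: estimate}
remain valid. The absolute values of the coefficients of degree~$m$ in
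the new~$N$ add up to at most the coefficient of~$s^m$ in
$(1+s/n)^{n-1}(1+2s+2s^2)$. Comparison with $\E^s\E^{2s}$ bounds this
by~$3^m/m!$. The Lipschitz constant of~$N$ is therefore at most
$3(\E^{3r}-1-3r)$, which is less than~$\frac14$ for~$r=\frac18$.
\end{remark}

In geometric terms, Proposition~\ref{prop: pde} says the following.

\begin{proposition}\label{prop: local}
Let $a$ be a point of a real-analytic curve $A\subset\bbC$, and let
$P_\psi$ contain~$T_aA$. Then some open arc of~$A$ about~$a$ has an
analytic extension that is tangent to~$P_\psi$ at~$a$. Any two
extensions of open neighborhoods of~$a$ in~$A$ that are tangent
to~$P_\psi$ at~$a$ coincide near~$a$.
\end{proposition}

\begin{proof}
Use~\eqref{eq: motion} to arrange that $a=0$ and $\psi=0$. Near the
origin, $A$ is then the curve $t\mapsto t+\iC f'(t)$ for a unique
convergent series~$f$ with no terms of degree less than~$3$. By
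Lemma~\ref{lem: reduce}, the germs in question are those of
the~$L_\phi$ for which $\phi$ solves~\eqref{eq: pde} and
$\phi(t,0)=f(t)$. Proposition~\ref{prop: pde} provides exactly one
such~$\phi$.
\end{proof}

\section{Conclusions}\label{sec: conclusions}

It remains to pass from a point of the curve to the whole curve.
Uniqueness will be treated first.

\begin{theorem}[Bryant]\label{thm: unique}
Let $L$ and $L'$ be extensions of the same nonempty connected curve
$A\subset\bbC$. For exactly one $j\in\{0,\ldots,n{-}1\}$, the
submanifolds $L'$ and $\lambda^j{\star}L$ coincide in an open
neighborhood~$U$ of~$A$. One can choose $U$ so that no point of
$U\setminus A$ lies on two of the submanifolds $\lambda^k{\star}L$,
$0\le k<n$.
\end{theorem}

\begin{proof}
The curve $A$ is analytic by Proposition~\ref{prop: fixed}, and the
tangent spaces of $L$ and of~$L'$ are plane fields along it. By
Lemma~\ref{lem: fields}, there is exactly one~$j$ such that
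$T_aL'=\lambda^j{\star}T_aL$ for all $a\in A$. By
Proposition~\ref{prop: local}, $L'$ and $\lambda^j{\star}L$ then
coincide in an open ball~$U_a$ centered at each $a\in A$.

Normalize $a$ and $T_aL$ by~\eqref{eq: motion}, and represent $L$
by~\eqref{eq: graph}. Since $\phi_\sigma/\sigma$ vanishes at the origin,
$U_a$ can be shrunk so that every point $(w,z)$ of
$(\lambda^k{\star}L)\cap U_a$ has $z\in\E^{\iC\alpha}\bbR^n$ for some
$\alpha$ with $|\alpha-k\pi/n|<\pi/(2n)$. A nonzero~$z$ determines
$\alpha$ modulo~$\pi$, and hence $k$ modulo~$n$. So $U=\bigcup_aU_a$
has both properties.
\end{proof}

For existence, the local extensions will be written as graphs over a
single manifold. This ensures that their union is embedded.

\begin{theorem}[Bryant]\label{thm: exist}
Let $A\subset\bbC$ be a nonempty connected real-analytic curve, assumed
noncompact if $n>2$. Then $A$ has a connected extension~$L$. The
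extensions of~$A$ have exactly $n$ germs along~$A$, namely those of
$\lambda^j{\star}L$ for $0\le j<n$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem: fields} provides an analytic plane field
$P(a)=T_aA\oplus V_a$. The set
\[
M=\{\,(a,z)\mid a\in A,\ z\in V_a\,\}
\]
is an invariant analytic submanifold that contains~$A$ and has
$T_aM=P(a)$ for $a\in A$. Let $\Omega\subset\bbC$ be a tubular
neighborhood of~$A$, and let $\rho:\Omega\to A$ be the projection along
normal lines, which is analytic. Define an analytic, equivariant
retraction $p:\Omega\times\bbC^n\to M$ by
\[
p(w,z)=\bigl(\rho(w),\
\text{the real orthogonal projection of $z$ onto $V_{\rho(w)}$}\bigr).
\]

For each $a\in A$, let $L_a$ be a local extension tangent to~$P(a)$
at~$a$, as given by Proposition~\ref{prop: local}. The differential
of~$p$ at~$a$ is the identity on $T_aL_a=T_aM$. Hence $p$ maps the
intersection of~$L_a$ with a small ball about~$a$ diffeomorphically
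onto an open subset of~$M$, with an analytic, equivariant
inverse~$s_a$. After shrinking~$L_a$, one has $L_a=s_a(M_a)$, where
\[
M_a=\{\,(c,z)\in M\mid c\in I_a,\ |z|<\eps_a\,\}
\]
and $I_a=L_a\cap\bbC$ is an open arc of~$A$ about~$a$, on which $s_a$ is
the identity. The tangent spaces of~$L_a$ form a plane field
along~$I_a$ that equals~$P$ at~$a$. By Lemma~\ref{lem: fields}, it
equals~$P$ on all of~$I_a$.

Suppose that $(c,z)\in M_a\cap M_b$. Both $L_a$ and $L_b$ are tangent
to~$P(c)$ at~$c$, so they coincide near~$c$ by
Proposition~\ref{prop: local}. Therefore $s_a=s_b$ near~$(c,0)$. The
segment from $(c,0)$ to $(c,z)$ lies in $M_a\cap M_b$, so analytic
continuation along it gives $s_a(c,z)=s_b(c,z)$.

The $s_a$ thus combine into one analytic mapping~$s$ on the connected
open set $\bigcup_aM_a\subset M$. Since $p\circ s$ is the identity, $s$
is an embedding. Its image $L=\bigcup_aL_a$ is connected, invariant and
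special Lagrangian, and $L\cap\bbC=\bigcup_aI_a=A$. The count of the
germs now follows from Theorem~\ref{thm: unique}.
\end{proof}

\end{document}
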